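\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nut}{{\tilde\nu}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Stability and segregation in quadratic multi-population\\ Mean Field Games systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the vanishing viscosity limit of arbitrary solutions to
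\[
\begin{cases}
-\nu\Delta v_i+g_i(v_1^2,\dots,v_k^2)\,v_i=\lambda_i v_i,\quad v_i>0 & \text{in }\Omega\\
\partial_\nn v_i=0 & \text{on }\partial\Omega\\
\int_\Omega v_i^2\,dx=1, & 1\le i\le k,
\end{cases}
\]
that is, of the Nash equilibria of an ergodic Mean Field Game among $k$ populations which avoid each other. The dimension $N$, the number $k$ and the smooth bounded domain $\Omega$ are arbitrary, and no variational structure is assumed. We show that segregation is governed by the quadratic form which measures the local failure of Lasry--Lions monotonicity.

First, a sequence of equilibria segregates as soon as the index of this form is $o(\nu^{-N/2})$. The condition is also necessary if $N\le3$ or if the densities are bounded, and for bounded densities the costs obey the sharp estimate $\lambda_i\le C\nu(1+\ind)^{2/N}$. Second, for two populations every equilibrium satisfies
\[
\lambda_i\le C(\nu+\sigma),
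\]
where $\sigma$ is the negative part of the lowest eigenvalue of the form. Hence stable equilibria have costs of the optimal order $\nu$. They converge, up to subsequences, to stationary points of an optimal partition problem.
\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}}. {\footnotesize 35J47, 49N80, 35B25, 35B35}

\section{Introduction}

The subject of this paper is the behavior, as $\nu\to0$, of the solutions to
\begin{equation}\label{sys}
\begin{cases}
-\nu\Delta v_i+g_i(v_1^2,\dots,v_k^2)\,v_i=\lambda_i v_i & \text{in }\Omega\\
\int_\Omega v_i^2\,dx=1,\quad v_i>0\\
\partial_\nn v_i=0 & \text{on }\partial\Omega,\qquad i=1,\dots,k.
\end{cases}
\end{equation}
The unknowns are $v=(v_1,\dots,v_k)$, $k\ge2$, and the numbers $\lambda_i$. The set $\Omega$ is any smooth bounded domain of $\R^N$, $N\ge1$, of unit measure, and $0<\nu\le1/2$. The couplings $g_i\in C^2([0,\infty)^k)$ are such that, for some $\Lambda\ge1$,
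\begin{equation}\label{hyp}
\begin{split}
\bullet\quad& g_i(0)=0,\qquad \partial_i g_i\equiv0,\\
\bullet\quad& \Lambda^{-1}\le\partial_j g_i\le\Lambda\qquad\text{for }j\ne i.
\end{split}
\end{equation}
No relation between $\partial_jg_i$ and $\partial_ig_j$ is required.

System \eqref{sys} comes from the theory of Mean Field Games (MFG) \cite{LL,HMC}. An agent of the $i$-th population steers the diffusion $dX_t=-a_t\,dt+\sqrt{2\nut}\,dB_t$, reflected at $\partial\Omega$. She pays the long time average of $|a_t|^2/2+g_i(m(X_t))$, where $m=(m_1,\dots,m_k)$ collects the densities of the populations. The stationary Nash equilibria are the solutions of
\[
\begin{cases}
-\nut\Delta u_i+\frac12|\nabla u_i|^2+\lambda_i=g_i(m)\\
-\nut\Delta m_i-\dv(m_i\nabla u_i)=0,\qquad \int_\Omega m_i=1,
\end{cases}
\]
with Neumann conditions \cite{Fe,Ci}, and $\lambda_i$ is the cost paid by the $i$-th population. The substitution $v_i^2=m_i=e^{-u_i/\nut}$, $\nu=2\nut^2$, leads to \eqref{sys}. By \eqref{hyp} each population dislikes all the others, so one expects them to separate when the noise is small.

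This expectation was first made rigorous by Cirant and Verzini \cite{CV}, for $k=2$ and with slightly weaker conditions on the derivatives of $g_i$. For linear couplings and $N\le3$ they proved that the global minimizers of the energy segregate. For general couplings there is no energy, and they obtained solutions by bifurcation from the constant one, $v_i\equiv1$. In dimension $N=1$ they showed that every branch segregates. They also showed that along the first branch $\lambda_i$ is of order $\nu$ and $v$ converges to a minimizer of
\begin{equation}\label{limit}
\mathcal D(v)=\int_\Omega\Big[\frac1{\gamma_1}|\nabla v_1|^2+\frac1{\gamma_2}|\nabla v_2|^2\Big],\qquad \int_\Omega v_i^2=1,\quad v_1v_2\equiv0,
\end{equation}
where $\gamma_1=\partial_2g_1(0)$ and $\gamma_2=\partial_1g_2(0)$. The cases $N\ge2$ and $k\ge3$ were left open. Numerical evidence for related models can be found in \cite{ABC}, and the local turnpike property for two populations has recently been studied in \cite{GKM}.

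Not every family of equilibria segregates. The constant solution exists for all $\nu$, and there are non-constant solutions which approach it as $\nu\to0$ \cite[Remark 1.6]{CV}. In \cite{CV} the good families are singled out by counting critical points, a tool which is confined to dimension one. We address two questions: which families segregate, for arbitrary $N$ and $k$, and which ones do so at the optimal rate.

\begin{definition}
A sequence of solutions of \eqref{sys} with $\nu\to0$ \emph{segregates} if $\int_\Omega v_iv_j\to0$ for all $i\ne j$.
\end{definition}

Our answers involve a quadratic form. Fix any weights $w_1,\dots,w_k>0$. Given a solution $v$, write $m_i=v_i^2$, and for $\phi\in H^1(\Omega;\R^k)$ let
\[
Q(\phi)=\sum_iw_i\int_\Omega\Big[\nu|\nabla\phi_i|^2+(g_i(m)-\lambda_i)\phi_i^2+2\sum_j\partial_jg_i(m)\,v_iv_j\phi_i\phi_j\Big],\qquad
\|\phi\|^2=\sum_iw_i\int_\Omega\phi_i^2 .
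\]

\begin{definition}
Let $T=\{\phi:\int_\Omega v_i\phi_i=0\text{ for all }i\}$. The \emph{index} $\ind(v)$ is the largest dimension of a subspace of $T$ on which $Q$ is negative definite. The \emph{defect} $\sigma(v)$ is the least $\sigma\ge0$ such that $Q(\phi)\ge-\sigma\|\phi\|^2$ on $T$. The solution is \emph{stable} if $\sigma(v)=0$, or equivalently $\ind(v)=0$.
\end{definition}

In terms of the variations $\mu_i=2v_i\phi_i$ of the densities one has
\[
Q(\phi)=\frac14\sum_iw_i\int_\Omega\Big[\nu\, m_i\Big|\nabla\frac{\mu_i}{m_i}\Big|^2+2\sum_j\partial_jg_i(m)\,\mu_i\mu_j\Big].
\]
Thus stability is the weighted monotonicity condition of Lasry and Lions, imposed only at the equilibrium and helped by the diffusion. For gradient systems, with the natural weights, $\ind(v)$ is the constrained Morse index. For other systems the use of the symmetric part of the linearization follows \cite{DP}.

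Strongly competing systems have a rich regularity theory: see \cite{NTTV,SZ} for variational interactions, \cite{WW} for general ones in the plane, and \cite{TVZ,LT} for asymmetric Lotka--Volterra ones. That theory starts from bounded solutions with bounded reaction terms, which here means $\lambda_i=O(\nu)$. This is precisely the estimate we have to prove. The principle that index bounds yield a priori bounds goes back to Bahri and Lions \cite{BL}, and was applied to normalized solutions of a single equation in \cite{PV}. In our problem the bounds have to survive a singular limit.

We begin with the variational case, in which
\begin{equation}\label{var}
g_i(m)=\sum_{j\ne i}a_{ij}m_j,\qquad w_ia_{ij}=w_ja_{ji}.
\end{equation}

\begin{theorem}[Variational case]\label{thm:var}
Assume \eqref{var}. Every solution satisfies $\max_i\lambda_i\le C(\nu+\sigma(v))$. Moreover, for each $n$ there is $C_n$ such that $\ind(v)\le n$ implies $\max_i\lambda_i\le C_n\nu$.
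\end{theorem}

Since $\int_\Omega v_i^2v_j^2\le\Lambda\lambda_i$, all local minimizers and all saddle points of bounded index segregate, with no assumption on their energy. For general couplings we have the following criterion.

\begin{theorem}\label{thm:crit}
Every solution of \eqref{sys} satisfies
\begin{equation}\label{overlap}
\int_\Omega v_iv_j\le C\big[\nu^{N/2}(1+\ind(v))\big]^{\frac1{N+2}}\qquad(i\ne j).
\end{equation}
In particular, a sequence of solutions with $\nu\to0$ segregates if
\begin{equation}\label{crit}
\nu^{N/2}\ind(v)\to0 .
\end{equation}
Conversely, \eqref{crit} holds along every segregating sequence for which the products $v_iv_j$, $i\ne j$, are bounded in $L^p(\Omega)$ for some $p>N/2$. The last condition is automatic if $N\le3$.
\end{theorem}

The index of the constant solution is of order $\nu^{-N/2}$. So a family can fail to segregate only by being as unstable as the constant solution.

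One may wonder whether this is an effect of symmetrizing the linearization. For two populations with bounded overlap it is not. The solutions of \eqref{sys} are the rest points of the learning dynamics
\begin{equation}\label{flow}
\partial_tv_i=\nu\Delta v_i-g_i(v_1^2,\dots,v_k^2)v_i+\lambda_i(t)v_i,\qquad\int_\Omega v_i^2=1,
\end{equation}
with Neumann conditions, whose linearization is in general not self-adjoint.

\begin{theorem}\label{thm:dyn}
Let $k=2$ and $M,\delta>0$. There are $c,\nu_0>0$ with the following property. If $\nu\le\nu_0$, $v_1v_2\le M$ and $\int_\Omega v_1v_2\ge\delta$, then the linearization of \eqref{flow} at $v$ has at least $c\nu^{-N/2}$ eigenvalues with positive real part, counted with algebraic multiplicity.
\end{theorem}

Next we estimate the costs, again for arbitrary $k$.

\begin{theorem}\label{thm:cost}
Let $v$ solve \eqref{sys}.
\begin{itemize}
\item It holds
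\begin{equation}\label{logs}
\min_i\lambda_i\le C\nu\,(1+\ind(v))^{2/N}\log^2\nu,\qquad
\min_i\lambda_i\le C\big(\sigma(v)+\nu\log^2\nu\big).
\end{equation}
\item If $v_i^2\le M$ for all $i$, then
\begin{equation}\label{sharp}
\max_i\lambda_i\le C_M\,\nu\,(1+\ind(v))^{2/N},\qquad
\max_i\lambda_i\le C_M\big(\sigma(v)+\nu\big).
\end{equation}
\end{itemize}
\end{theorem}

The exponent $2/N$ cannot be improved (Remark \ref{rem:cube}). Our main result is that, for the two-population system of \cite{CV}, neither the logarithm nor the bound on the densities is needed in the estimate by the defect.

\begin{theorem}\label{thm:main}
Let $k=2$, and let $N$ and $\Omega$ be arbitrary. Every solution of \eqref{sys} satisfies
\[
c\,\nu\le\lambda_1+\lambda_2\le C\big(\nu+\sigma(v)\big).
\]
\end{theorem}

We also find that the variational principle \eqref{limit}, which \cite{CV} detected along the first one-dimensional branch, is forced by stability in every dimension. Call a smooth vector field $X$ on $\Ob$ \emph{tangent} if $X\cdot\nn=0$ on $\partial\Omega$. Given $u\ge0$, let $u^t\ge0$ be such that $(u_i^t)^2dx$ is the image of $u_i^2dx$ under the flow of $X$ at time $t$. This deformation preserves the constraints in \eqref{limit}.

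\begin{theorem}\label{thm:limit}
Let $k=2$, and consider a sequence of solutions with $\nu\to0$ and $\sigma(v)=O(\nu)$. Then $v$ is bounded in $L^\infty\cap W^{1,4}\cap W^{2,1}$ and, up to subsequences,
\[
v_i\to\bar v_i\ \text{ in }W^{1,p}(\Omega)\text{ for all }p<4,\qquad \bar v_1\bar v_2\equiv0,\qquad\frac{\lambda_i}\nu\to\int_\Omega|\nabla\bar v_i|^2>0 .
\]
For every tangent field, $\frac{d}{dt}\mathcal D(\bar v^t)|_{t=0}=0$. If in addition $w_i=1/\gamma_i$ and $\sigma(v)=o(\nu)$, then $\frac{d^2}{dt^2}\mathcal D(\bar v^t)|_{t=0}\ge0$.
\end{theorem}

\begin{remark}
All these statements are a priori estimates. Stable solutions exist in the variational case, by minimization, and the non-variational first branch of \cite{CV} has $\sigma(v)=O(\nu)$ (Remark \ref{rem:1d}). We do not prove that stable solutions exist for non-variational couplings in a general domain. For $k\ge3$ and non-variational couplings, we do not know whether the bound on the densities can be dropped from the second inequality in \eqref{sharp}.
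\end{remark}

Two mechanisms are behind the proofs. Where two populations overlap, it pays to increase one and decrease the other. This gives \eqref{overlap}, but it says little about patterns which are well separated and too fine. These are unstable for a different reason: it pays to stretch some cells and to move mass into them. We capture this by combining translations and changes of amplitude with a phase shift of $\pi/2$, in the spirit of the long wave instabilities of periodic patterns \cite{Ec}. Thanks to the shift, the couplings drop out of the computation.

For Theorem \ref{thm:main} we must also exclude that the mass concentrates. For gradient systems this follows from the Pohozaev identity, which is not available here. We recover it, with a small error, from the lower bound on $Q$. The tool is the test function $(|\nabla v_i|^2+Lv_i^2)^{1/2}$, a variant of the one of Sternberg and Zumbrun \cite{StZ} (see \cite{Di} for systems). We combine it with an integration by parts modeled on the $W^{1,2+\gamma}$ estimate of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. No monotonicity formula is used.

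Section \ref{sec:prelim} gathers the basic identities, and Section \ref{sec:var} treats the variational case. Theorems \ref{thm:crit} and \ref{thm:dyn} are proved in Section \ref{sec:crit}, and Theorem \ref{thm:cost} in Section \ref{sec:cost}. Sections \ref{sec:two} and \ref{sec:further} contain the proofs of Theorems \ref{thm:main} and \ref{thm:limit}.

\textbf{Notation.} Solutions are classical, hence positive on $\Ob$ and of class $C^3(\Ob)$. Integrals without a domain are over $\Omega$, $\nn$ is the outer unit normal, and $e_1,\dots,e_k$ is the standard basis of $\R^k$. The positive constants $c,C$ depend only on $\Omega$, the couplings and the weights, unless we say otherwise. The label of the elements of a sequence is omitted.

\section{Preliminaries}\label{sec:prelim}

It is convenient to divide by $\nu$. We set
\[
V_i=\frac{g_i(m)}\nu,\qquad \ell_i=\frac{\lambda_i}\nu,\qquad \ell=\max_i\ell_i,\qquad s=\frac{\sigma(v)}\nu,\qquad b_{ij}=\frac2\nu\,\partial_jg_i(m)\,v_iv_j .
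\]
We denote by $h_i$ the quadratic form on $H^1(\Omega)$ of the Neumann operator $H_i=-\Delta+V_i-\ell_i$. Then
\[
q(\phi):=\frac{Q(\phi)}\nu=\sum_iw_i\Big[h_i(\phi_i)+\sum_j\int b_{ij}\phi_i\phi_j\Big],
\]
and the system and its derivatives read
\begin{equation}\label{lin}
H_iv_i=0,\qquad (-\Delta+V_i-\ell_i)\nabla v_i+\sum_jb_{ij}\nabla v_j=0 .
\end{equation}
For complex $\phi$ we put $q(\phi)=q(\operatorname{Re}\phi)+q(\operatorname{Im}\phi)$, and similarly for $\|\phi\|^2$.

\begin{lemma}\label{lem:basic}
Every solution has the following properties.
\begin{enumerate}
\item $h_i(\eta v_i)=\int m_i|\nabla\eta|^2$. Hence $h_i\ge0$, and $h_i(\phi+av_i)=h_i(\phi)$ for $a\in\R$.
\item $\ell_i=\int(|\nabla v_i|^2+V_im_i)$, $\ \int V_iv_i\le\ell_i$, and $\Lambda^{-1}\int m_im_j\le\lambda_i\le k\Lambda$ for $j\ne i$.
\item $m_i(x)\le Cr^{-N}\int_{\Omega\cap B_r(x)}m_i$ for $x\in\Ob$ and $r\le(1+\ell_i)^{-1/2}$.
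\item $\ell\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1 and 2, test the equation with $\eta^2v_i$, $v_i$ and $1$, and use $h_i(1)\ge0$. Statement 3 is the local maximum principle for $-\Delta v_i\le\ell_iv_i$ \cite[Theorem 8.17]{GT}; near $\partial\Omega$ one flattens the boundary and reflects evenly. Finally, $\|v_i-1\|_{L^2}\le C\ell^{1/2}$ by Poincar\'e's inequality. If $\ell$ is small then $\int v_1v_2\ge1/2$, and 2 gives $\ell\ge\lambda_1\ge1/(4\Lambda)$.
\end{proof}

By statement 1 and \eqref{hyp}, for $i\ne j$ and every Lipschitz function $\eta$,
\begin{equation}\label{swap}
q(\eta v_ie_i-\eta v_je_j)\le C\int(m_i+m_j)|\nabla\eta|^2-\frac c\nu\int\eta^2m_im_j .
\end{equation}

\begin{lemma}\label{lem:count}
Let $t\ge0$. Suppose that $n$ real or complex functions, vanishing outside pairwise disjoint sets, satisfy $q(\phi)<-t\|\phi\|^2$. Then $n\le k+\ind(v)$. If $n>k$, then $s>t$.
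\end{lemma}

\begin{proof}
Taking real or imaginary parts, we may assume that the functions are real. The inequality then holds for every non-zero element of their span, which meets $T$ in dimension at least $n-k$.
\end{proof}

\begin{lemma}\label{lem:mod}
Let $A,B\in H^1(\Omega;\R^k)$, and let $\varphi\in C^\infty(\Ob)$ satisfy $A_iB_i\,\partial_\nn\varphi=0$ on $\partial\Omega$. Then
\[
q\big(e^{\ii\varphi}(A+\ii B)\big)=q(A)+q(B)+\sum_iw_i\int\Big[|\nabla\varphi|^2(A_i^2+B_i^2)+4A_i\nabla\varphi\cdot\nabla B_i+2A_iB_i\Delta\varphi\Big].
\]
\end{lemma}

\begin{proof}
The common phase does not affect the terms of order zero. It adds the quantity $|\nabla\varphi|^2(A_i^2+B_i^2)+2\nabla\varphi\cdot(A_i\nabla B_i-B_i\nabla A_i)$ to $|\nabla A_i|^2+|\nabla B_i|^2$. Integrate the last term by parts.
\end{proof}

\begin{lemma}\label{lem:rellich}
For every tangent field $X$,
\[
\int\big[2DX:\nabla v_i\otimes\nabla v_i+v_i\nabla v_i\cdot\nabla\dv X\big]=\int m_i\,X\cdot\nabla V_i .
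\]
\end{lemma}

\begin{proof}
Multiply $\Delta v_i=(V_i-\ell_i)v_i$ by $2X\cdot\nabla v_i+v_i\dv X=\dv(m_iX)/v_i$ and integrate by parts, using $\int\dv(|\nabla v_i|^2X)=0$.
\end{proof}

\begin{lemma}\label{lem:atoms}
Let $\MM$ be a finite measure on $\Ob$ with values in the positive semidefinite matrices, such that $\int_{\Ob}DX:d\MM=0$ for all tangent fields. Then $\tr\MM$ has no atoms, and $\int_{\partial\Omega}\nn\otimes\nn:d\MM=0$.
\end{lemma}

\begin{proof}
Given $x_0\in\Ob$, there is a tangent field $X_0$ with $X_0(x_0)=0$ and $DX_0(x_0)=\mathrm{Id}$. At a boundary point, take the radial field in a chart which flattens $\partial\Omega$. Let $\zeta\in C_c^\infty(\R)$ equal $1$ near $0$, and let $\rho$ be the distance from $\partial\Omega$. Use the fields $\zeta(|x-x_0|/r)X_0$ and $\zeta(\rho/r)\rho\nabla\rho$. As $r\to0$ their derivatives stay bounded, and converge pointwise to $\mathbf 1_{\{x_0\}}\mathrm{Id}$ and to $\mathbf 1_{\partial\Omega}\,\nn\otimes\nn$ respectively.
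\end{proof}

\section{The variational case}\label{sec:var}

Here we assume \eqref{var}. Let $W(u)=\nu^{-1}\sum_{i<j}w_ia_{ij}u_i^2u_j^2$. A solution $v$ is a critical point of
\[
J(u)=\sum_iw_i\int(|\nabla u_i|^2-\ell_iu_i^2)+\int W(u),
\]
and the second differential of $J$ at $v$ is $2q$.

\begin{lemma}\label{lem:inner}
For every tangent field $X$ one has $|q(X\cdot\nabla v)|\le C_X\ell$.
\end{lemma}

\begin{proof}
Let $\Theta_t$ be the flow of $X$. Since $v$ is critical, the second derivative of $J(v\circ\Theta_t)$ at $t=0$ is $2q(X\cdot\nabla v)$. After a change of variables, this derivative is bounded by $C_X\int(|\nabla v|^2+\ell|v|^2+W(v))\le C_X\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Consider a sequence of solutions with $\ell\to\infty$, and fix $n$. By Lemma \ref{lem:count}, both claims follow if we find, along a subsequence, $n$ functions with disjoint supports such that $q(\phi)<-c\ell\|\phi\|^2$. In this proof the constants may depend on $n$ and on the sequence.

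Up to subsequences,
\[
\ell^{-1}\Big(2\sum_iw_i\nabla v_i\otimes\nabla v_i+W(v)\,\mathrm{Id}\Big)dx\rightharpoonup\MM\qquad\text{on }\Ob,
\]
and $\MM\ne0$ by Lemma \ref{lem:basic}. As $\sum_iw_im_i\nabla V_i=\nabla(W(v))$, Lemma \ref{lem:rellich} shows that Lemma \ref{lem:atoms} applies to $\MM$. Thus there are $n$ smooth cut-off functions $\eta$, with disjoint supports, such that $\int_{\Ob}\eta^2\,d\tr\MM>0$.

Fix one of them. The gradients of the smooth functions with $\partial_\nn\varphi=0$ span $\R^N$ at interior points, and the tangent space at boundary points. By the last part of Lemma \ref{lem:atoms}, one such $\varphi$ satisfies $\int_{\Ob}\eta^2\nabla\varphi\otimes\nabla\varphi:d\MM>0$. Hence, along a subsequence and for some $i\ne j$,
\[
\text{either }\quad\frac1\nu\int\eta^2m_im_j\ge c\ell,\qquad\text{or }\quad\int\eta^2(\nabla\varphi\cdot\nabla v_i)^2\ge c\ell .
\]
In the first case we use \eqref{swap}. In the second we take $\phi=e^{\ii\kappa\varphi}(A+\ii B)$, with $A=\eta\nabla\varphi\cdot\nabla v$ and $B=-\sqrt\ell\,\eta v_ie_i$. Then $\|\phi\|^2$, $q(A)$ and $q(B)$ are at most $C\ell$, by Lemmas \ref{lem:basic} and \ref{lem:inner}. Lemma \ref{lem:mod} gives
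\[
q(\phi)\le C(1+\kappa^2)\ell-c\kappa\ell^{3/2}.
\]
With $\kappa=\eps\sqrt\ell$ and $\eps$ small we obtain $q(\phi)\le-c\ell^2$ for large $\ell$, as required.
\end{proof}

\section{A criterion for segregation}\label{sec:crit}

From now on only \eqref{hyp} is assumed. We first show that overlap produces many localized instabilities.

\begin{lemma}\label{lem:many}
Let $i\ne j$, $a>0$ and $\omega=\int\min(m_im_j,1)$. There are at least $c\,\omega^{1+N/2}\nu^{-N/2}$ smooth functions $\eta$, with disjoint supports, such that
\[
\int(m_i+m_j)\Big(\nu|\nabla\eta|^2+\frac{a\omega}8\eta^2\Big)<a\int\eta^2m_im_j .
\]
Here $c$ depends only on $a$ and $N$.
\end{lemma}

\begin{proof}
Take smooth functions $\eta_y$, $y\in r\mathbb Z^N$, supported in $y+(-r,r)^N$, with $\sum\eta_y^2=1$ and $\sum|\nabla\eta_y|^2\le Cr^{-2}$. Let $\alpha_y$ be the left hand side above for $\eta=\eta_y$, and let $\beta_y=\int\eta_y^2\min(m_im_j,1)$. Choosing $r^2=C\nu/(a\omega)$ with $C$ large, we have $\sum\alpha_y\le a\omega/2$. Hence $\sum(a\beta_y-\alpha_y)\ge a\omega/2$. Each term is at most $a(2r)^N$, so at least $\omega(2r)^{-N}/2$ terms are positive. A fraction $2^{-N}$ of the corresponding functions have disjoint supports.
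\end{proof}

For the converse we need to know that the spectrum of $H_i$ is thin near its bottom.

\begin{lemma}\label{lem:thin}
For every $\eps>0$ there is $K$ such that, for small $\nu$, every solution satisfies
\[
\int(\nu|\nabla\phi|^2+\phi^2)\le K\nu\,h_i(\phi)
\]
for all $\phi$ in a subspace of $H^1(\Omega)$ of codimension at most $\eps\nu^{-N/2}$.
\end{lemma}

\begin{proof}
Let $R,M\ge1$ and $r=R\sqrt\nu$. Cover $\Omega$ by at most $Cr^{-N}$ sets $U=\Omega\cap B_r(x)$, $x\in\Ob$, such that the balls $B_{3r}(x)$ have bounded overlap. Call $U$ good if $\int_{\Omega\cap B_{3r}(x)}|v|^2\le Mr^N$, and bad otherwise. There are at most $C/(Mr^N)$ bad sets.

If $U$ is good, Lemma \ref{lem:basic} bounds $|g_i(m)-\lambda_i|$ on $\Omega\cap B_{2r}(x)$ in terms of $R$ and $M$. Harnack's inequality (\cite[Theorem 8.20]{GT}, with reflection at the boundary) gives $\sup_Uv_i\le C_{R,M}\inf_Uv_i$. By Poincar\'e's inequality,
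\[
\int_U\frac\phi{v_i}=0\qquad\Longrightarrow\qquad\int_U\phi^2\le C_{R,M}\,\nu\int_Um_i\Big|\nabla\frac\phi{v_i}\Big|^2 .
\]
Next let $\delta<1$. Cover the bad sets by at most $CM^{-1}(\delta\sqrt\nu)^{-N}$ sets $\Omega\cap B_{\delta\sqrt\nu}(x)$ with bounded overlap, and require that $\phi$ have mean zero on each of them. Under all these conditions,
\[
\int\phi^2\le C_{R,M}\,\nu h_i(\phi)+C\delta^2\nu\int|\nabla\phi|^2,\qquad\text{while}\qquad\nu\int|\nabla\phi|^2\le\nu h_i(\phi)+k\Lambda\int\phi^2 .
\]
The desired inequality follows if $\delta$ is small, independently of $R$ and $M$. We have imposed at most $C(R^{-N}+M^{-1})\nu^{-N/2}$ conditions, so it remains to take $R$ and $M$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Apply Lemma \ref{lem:many} with $a$ small. By \eqref{swap} and Lemma \ref{lem:count}, $c\,\omega^{1+N/2}\nu^{-N/2}\le k+\ind(v)$. This proves \eqref{overlap}, because
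\[
\int v_iv_j=\int\min(v_iv_j,1)\max(v_iv_j,1)\le\omega^{1/2}\Big(1+\int m_im_j\Big)^{1/2}\le C\omega^{1/2}.
\]

Now take a segregating sequence as in the statement, and let $f=\sum_{i\ne j}v_iv_j$. By Lemma \ref{lem:basic}, $f$ is bounded in $L^2$, which accounts for the claim about $N\le3$. By interpolation, $f\to0$ in $L^p$ for some $p>\max(1,N/2)$. Fix $\eps>0$. By Lemma \ref{lem:thin}, on a subspace of codimension at most $k\eps\nu^{-N/2}$,
\[
Q(\phi)\ge c_\eps\sum_i\int\big(\nu|\nabla\phi_i|^2+\phi_i^2-C_\eps f\phi_i^2\big).
\]
Suppose that the scalar form on the right is negative definite on a space of dimension $n$. Use an extension operator which is bounded both in $L^2$ and in $H^1$. We find that $(f\mathbf 1_\Omega)^{1/2}(1-\nu\Delta)^{-1/2}$, acting on $L^2(\R^N)$, has $n$ singular values larger than some $c'_\eps>0$. The Schatten norm of order $2p\ge2$ of an operator $F(x)G(-\ii\nabla)$ is at most $C\|F\|_{L^{2p}}\|G\|_{L^{2p}}$ \cite[Theorem 4.1]{Si}. Hence $n\le C_\eps\nu^{-N/2}\int f^p$. We conclude that $\limsup\nu^{N/2}\ind(v)\le k\eps$.
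\end{proof}

In the next proof we compare a cooperative operator with its geometric symmetrization, as is done for nonnegative matrices in \cite{Sc}.

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Here the constants may depend on $M$ and $\delta$. On $L^2(\Omega;\R^2)$, let $P$ be the orthogonal projection onto the closure of $T$, and let
\[
S=-\nu\begin{pmatrix}H_1&0\\0&H_2\end{pmatrix},\qquad
B=\nu\begin{pmatrix}0&b_{12}\\b_{21}&0\end{pmatrix},\qquad
B_0=\nu\sqrt{b_{12}b_{21}}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $S\le0$, $\|B\|\le C$, and $\tr e^S\le C\nu^{-N/2}$ by comparison with the Neumann Laplacian. After changing the sign of the second component, the linearization of \eqref{flow} is $\mathcal A=S+PBP$ on the range of $P$. On the kernel of $P$ the operator $\mathcal A$ vanishes. Let $n$ be the number of its eigenvalues with positive real part.

Expand $\tr e^{t(S+B)}$ in its Dyson series, which converges absolutely by H\"older's inequality for Schatten norms. Each term is a sum of integrals of a product of nonnegative heat kernels of $S$, times a product of entries of $B$. Replacing $B$ with its transpose does not change the trace. The geometric mean of the two products of entries is the corresponding product for $B_0$. Therefore
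\[
\tr e^{t(S+B)}\ge\tr e^{t(S+B_0)}\ge c\,\nu^{-N/2}e^{ct}.
\]
For the last step, test the self-adjoint operator $S+B_0$ on the functions $(\eta v_1,\eta v_2)$ given by Lemma \ref{lem:many} with $a=4/\Lambda$, and note that $\omega\ge c\delta^2$.

The operator $B-PBP$ has rank at most $4$. By Duhamel's formula, the traces of $e^{t(S+B)}$ and $e^{t\mathcal A}$ differ by at most $Cte^{Ct}$. The Dyson series also bounds the trace norm of $e^{\mathcal A}$ by $e^{\|B\|}\tr e^S$. Now the trace of a trace class operator is the sum of its eigenvalues, and the sum of their moduli is at most the trace norm (the theorems of Lidskii and Weyl \cite{Si}). So $\tr e^{t\mathcal A}\le ne^{Ct}+C\nu^{-N/2}$ for $t\ge1$. Altogether,
\[
c\,\nu^{-N/2}e^{ct}\le(n+Ct)e^{Ct}+C\nu^{-N/2}.
\]
We conclude by fixing $t$ large and then taking $\nu$ small.
\end{proof}

\section{Estimates of the costs}\label{sec:cost}

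We call a ball $B\subset\Omega$ \emph{$t$-stable} if $q(\phi)\ge-t\|\phi\|^2$ for all $\phi\in H_0^1(B;\R^k)$. The following inequality expresses the instability of fine patterns.

\begin{lemma}\label{lem:local}
If $B_{2r}\subset\Omega$ is $r^{-2}$-stable, then for every $K\ge1$ and every $i$
\[
\int_{B_r}\big(|\nabla v_i|^2+\ell_im_i\big)\le C\int_{B_{2r}}\Big(\frac1K|\nabla v|^2+\frac K{r^2}|v|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\kappa=1/r$. Take $0\le\eta\le1$ vanishing outside $B_{2r}$, with $\eta=1$ on $B_r$ and $|\nabla\eta|\le\kappa$. For $a=1,\dots,N$ let
\[
\phi^a=e^{\ii\kappa x_a}(A^a+\ii B),\qquad A^a=\eta\,\partial_av,\qquad B=-K\kappa\,\eta v_ie_i .
\]
By \eqref{lin}, $q(A^a)=\sum_jw_j\int|\nabla\eta|^2(\partial_av_j)^2$. Since $b_{ii}=0$, we also have $q(B)=K^2\kappa^2w_i\int m_i|\nabla\eta|^2$. We insert these values in Lemma \ref{lem:mod}, use $q(\phi^a)\ge-\kappa^2\|\phi^a\|^2$, and sum over $a$:
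\[
4K\kappa^2w_i\int\eta\nabla v_i\cdot\nabla(\eta v_i)\le C\kappa^2\int_{B_{2r}}\big(|\nabla v|^2+K^2\kappa^2m_i\big).
\]
By Young's inequality,
\[
\int\eta^2|\nabla v_i|^2\le C\int_{B_{2r}}\big(K^{-1}|\nabla v|^2+K\kappa^2m_i\big).
\]
Moreover, \eqref{swap} and stability give $\int\eta^2V_im_i\le C\kappa^2\int_{B_{2r}}|v|^2$. The lemma follows, since $h_i(\eta v_i)\ge0$ implies
\[
\ell_i\int\eta^2m_i\le\int\big(2\eta^2|\nabla v_i|^2+2m_i|\nabla\eta|^2+\eta^2V_im_i\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:log}
Let $\underline\ell=\min_i\ell_i$ and $t\ge0$. If a ball $B_R\subset\Omega$, $R\le1$, is $t$-stable, then
\[
\underline\ell\le C\big(t+R^{-2}\log^2(\nu R)\big).
\]
\end{lemma}

\begin{proof}
Let $r=K\underline\ell^{-1/2}$, where $K$ is a large constant. We may assume that $t\le r^{-2}$ and $r\le R/8$, for otherwise there is nothing to prove. Put $F(\tau)=\int_{B_\tau}(|\nabla v|^2+\underline\ell\,|v|^2)$. For $\tau\le R-2r$, cover $B_\tau$ by balls of radius $r$ centered in it, whose doubles have bounded overlap. Lemma \ref{lem:local} gives
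\[
F(\tau)\le\frac CKF(\tau+2r)\le\frac12F(\tau+2r).
\]
Since $F(R)\le C/\nu$, iteration yields $F(R/2)\le C\nu^{-1}2^{-R/(4r)}$.

On the other hand, the ball cannot be almost empty. Testing $h_1\ge0$ with a cut-off function of $B_{R/2}$ we get
\[
c\,\underline\ell R^N\le CR^{N-2}+\frac\Lambda\nu\int_{B_{R/2}}|v|^2 .
\]
As $\underline\ell R^2\ge64K^2$, for large $K$ this implies $F(R/2)\ge c\nu R^N$. Comparing the two bounds, $R/r\le C|\log(\nu R)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cost}]
Let $n=k+1+\ind(v)$. The domain contains $n$ disjoint balls of radius $R=cn^{-1/N}$, and by Lemma \ref{lem:count} one of them is $0$-stable. If $\nu n^{2/N}\le1$, the first inequality in \eqref{logs} follows from Lemma \ref{lem:log}; otherwise it follows from $\lambda_i\le k\Lambda$. Likewise, one of $k+1$ fixed disjoint balls is $s$-stable, which gives the second inequality.

To prove \eqref{sharp}, let $\ell=\ell_1$, say, and $r=K\ell^{-1/2}$. Take a maximal $r$-separated set of points $x$ at distance at least $2r$ from $\partial\Omega$. Let $G$ be the union of those $B_r(x)$ for which $B_{2r}(x)$ is $r^{-2}$-stable. By Lemma \ref{lem:local} and bounded overlap, $\ell\int_Gm_1\le C\ell/K$. We fix $K$ so that $\int_Gm_1\le1/2$. Let $n$ now be the largest number of disjoint balls $B_{2r}(x)$ which are not $r^{-2}$-stable. Then
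\[
\tfrac12\le M|\Omega\setminus G|\le CM(nr^N+r),\qquad\text{so that}\qquad\ell\le C_M(1+n)^{2/N}.
\]
By Lemma \ref{lem:count} we have $n\le k+\ind(v)$, and either $n\le k$ or $s>r^{-2}=\ell/K^2$.
\end{proof}

\begin{remark}\label{rem:cube}
The proof of \eqref{sharp} uses only interior balls, so it applies to the unit cube. There the first inequality is attained, up to constants, at all scales. Assume \eqref{var}, and let $u$ be a positive minimizer of the energy with viscosity $\nu n^2\le1/2$. Its costs are at most $C\nu n^2$, by comparison with a segregated competitor, so $u$ is uniformly bounded. Extend $u$ by even reflections and set $v(x)=u(nx)$. Then $v$ solves \eqref{sys}, and $\max_i\lambda_i\ge c\nu n^2$ by Lemma \ref{lem:basic}. On each of the $n^N$ subcubes $Q$ has at most $k$ negative directions, so $\ind(v)\le kn^N$.
\end{remark}

\section{The optimal rate for two populations}\label{sec:two}

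In this section $k=2$ and $j=3-i$, and we regard $g_i$ as a function of $m_j$ alone. Let $L=\ell+s$, so that $L\ge c$, and define
\[
Y_i=(\nabla v_i,\sqrt L\,v_i),\qquad\Phi_i=|Y_i|>0,\qquad(\xi_i,\theta_i)=\frac{Y_i}{\Phi_i}\in\R^N\times\R,
\]
\[
d_i=|DY_i|^2-|\nabla\Phi_i|^2=\Phi_i^2\big(|D\xi_i|^2+|\nabla\theta_i|^2\big),\qquad\Psi=(\Phi_1,-\Phi_2).
\]
Note that $\int\Phi_i^2\le2L$, and that $\xi_i\cdot\nn=0$ on $\partial\Omega$. In computations involving a single population we drop the subscript, except in $\ell_i$.

\begin{lemma}\label{lem:point}
The following inequalities hold in $\Omega$:
\begin{align}
&|D^2v|\le|\Delta v|+C\sqrt d,\qquad|\nabla\Phi|\le Vv+2Lv+C\sqrt d,\label{hess}\\
&\big|(V-\ell_i)m-|\nabla v|^2\big|\le CL^{-1/2}\Phi\sqrt d.\label{ricc}
\end{align}
Moreover, for every $\eta\in C^\infty(\Ob)$,
\begin{equation}\label{kato}
q(\eta\Psi)\le\sum_iw_i\Big[\int\big(\Phi_i^2|\nabla\eta|^2-\eta^2d_i\big)+C\int_{\partial\Omega}\eta^2\Phi_i^2\Big].
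\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla v=\Phi\xi$, the symmetric matrix $D^2v$ differs from $R=\xi\otimes\nabla\Phi$ by $\Phi D\xi$, whose norm is at most $\sqrt d$. A matrix of rank at most one satisfies $|R|^2=(\tr R)^2+\frac12|R-R^T|^2$. This gives the first bound in \eqref{hess}. The second follows from $\nabla\Phi=D^2v\,\xi+Lv\,\xi$.

The field $z=\nabla\log v=\sqrt L\,\xi/\theta$ satisfies
\begin{equation}\label{z}
\dv z=V-\ell_i-|z|^2,\qquad m\,Dz=L^{-1/2}\Phi^2(\theta D\xi-\xi\otimes\nabla\theta),
\end{equation}
and \eqref{ricc} follows by taking the trace.

Finally, $\Phi\Delta\Phi=Y\cdot\Delta Y+d$. Hence \eqref{lin} gives
\[
\Phi_i(-\Delta+V_i-\ell_i)\Phi_i=-d_i-b_{ij}\nabla v_1\cdot\nabla v_2\le-d_i+b_{ij}\Phi_1\Phi_2 .
\]
Differentiating the Neumann condition along $\partial\Omega$ we get $|\Phi\,\partial_\nn\Phi|=|D^2v\,\nabla v\cdot\nn|\le C\Phi^2$. To obtain \eqref{kato}, multiply the last display by $w_i\eta^2$, integrate by parts and sum over $i$.
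\end{proof}

We shall use the identity
\begin{equation}\label{force}
\int(V-\ell_i)\,v\,\Phi^p=\int\Phi^p\dv(\Phi\xi)=\frac p{p+1}\int\Phi^{p+1}\dv\xi,\qquad p\ge1,
\end{equation}
which follows from two integrations by parts. The point is that the large coefficient $V$ does not appear on the right.

\begin{lemma}\label{lem:d}
Every solution satisfies
\[
\int d_i\le CL^2,\qquad\int V_iv_i\Phi_i\le C\ell_i^{1/2}L,\qquad\int_{\partial\Omega}\Phi_i^2\le CL^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $Z=L+\big(\int(d_1+d_2)\big)^{1/2}$. Since $\int m\dv\xi=-2\int v\Phi|\xi|^2\le0$, identity \eqref{force} with $p=1$ gives
\[
\int V_iv_i\Phi_i\le\ell_i\sqrt{2L}+\frac12\int|\nabla v_i|^2\dv\xi_i\le C\ell_i^{1/2}Z .
\]
By the trace inequality in $W^{1,1}$ and \eqref{hess},
\[
\int_{\partial\Omega}\Phi^2\le C\int\big(\Phi^2+\Phi|\nabla\Phi|\big)\le CL^{1/2}Z .
\]
It remains to show that $Z\le CL$. Let $a_i=\int v_i\Phi_i\le\sqrt{2L}$. The function $\phi=\Psi-(a_1v_1,-a_2v_2)$ belongs to $T$, so $q(\phi)\ge-s\|\phi\|^2\ge-CL^2$. Put $b=w_1b_{12}+w_2b_{21}$, and note that $bv_j\le CV_iv_i$ by \eqref{hyp}. Lemma \ref{lem:basic} and \eqref{kato} with $\eta=1$ yield
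\[
q(\phi)\le q(\Psi)+\int b\,(a_2v_2\Phi_1+a_1v_1\Phi_2)\le-c\int(d_1+d_2)+CLZ .
\]
Thus $Z^2\le CLZ$.
\end{proof}

Next we show that neither population can squeeze the other.

\begin{lemma}\label{lem:comp}
If $s\le\ell$ and $\ell$ is larger than a suitable constant, then $\min(\ell_1,\ell_2)\ge c\ell$.
\end{lemma}

\begin{proof}
Let $\ell=\ell_1$, so that $\ell\le L\le2\ell$. If $\int V_1m_1\ge\ell/8$, then $\ell_2\ge\int V_2m_2\ge\ell/(8\Lambda^2)$. Otherwise let $z=\nabla\log v_1$ and
\[
G=\{V_1\le\ell/2,\ |z|^2\le4\ell\}.
\]
Chebyshev's inequality gives $\int_Gm_1\ge1/2$, and \eqref{z} gives $|\dv z|\ge\ell/2$ on $G$.

Differentiating the first equation in \eqref{z} we find $\dv(m_1Dz)=m_1\nabla V_1$. We test this identity with $\xi_1$. On $\partial\Omega$ both $z$ and $\xi_1$ are tangent, so $m_1|Dz\,\xi_1\cdot\nn|\le Cm_1|z|\le CL^{-1/2}\Phi_1^2$. In $\Omega$, \eqref{hyp} gives
\[
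m_1|\nabla V_1|\le C\nu^{-1}m_1v_2|\nabla v_2|\le CV_2v_2\Phi_2 .
\]
By Lemma \ref{lem:d} we obtain
\[
\int m_1\,Dz:D\xi_1\le C\ell+C\ell_2^{1/2}\ell .
\]
Now $\xi_1=(\nabla F)(z)$, where $F(z)=(L+|z|^2)^{1/2}$ satisfies $D^2F\ge LF^{-3}\,\mathrm{Id}$. Since $Dz$ is symmetric,
\[
Dz:D\xi_1\ge LF(z)^{-3}|Dz|^2\ge c\,\ell^{3/2}\mathbf 1_G .
\]
Hence $c\ell^{1/2}\le C+C\ell_2^{1/2}$.
\end{proof}

The following estimate will show that the non-variational part of the system is negligible.

\begin{lemma}\label{lem:small}
Every solution satisfies
\[
\int\Phi_i^4\le CL^C,\qquad E:=\frac1\nu\int m_1m_2\,(1+\Phi_1+\Phi_2)\le CL^C\nu^{1/16}.
\]
\end{lemma}

\begin{proof}
We write $x\lesssim y$ for $x\le CL^Cy$. By Lemmas \ref{lem:basic} and \ref{lem:d}, the quantities $\|v\|_{L^\infty}$, $\int Vv$ and $\int d$ are all $\lesssim1$. Using $\xi\cdot\nabla\Phi=\Delta v-\Phi\dv\xi$ and $-\Delta v\le Lv$,
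\[
\int\Phi^2|\nabla v|^2=-\int v\dv(\Phi^3\xi)=\int v\,\big(2\Phi^3\dv\xi-3\Phi^2\Delta v\big)\lesssim\Big(\int\Phi^4\Big)^{1/2}+1 .
\]
Since $\Phi^4=\Phi^2|\nabla v|^2+Lm\Phi^2$, we get $\int\Phi^4\lesssim1$. Then \eqref{force} with $p=2$ gives $\int Vv\Phi^2\lesssim1$.

Let $\delta>0$ and $S=\{v_1>\delta,\ v_2>\delta\}$, so that $|S|\le\delta^{-4}\int m_1m_2\lesssim\nu\delta^{-4}$. By \eqref{ricc} we have $Vm\lesssim\Phi^2+\Phi\sqrt d$, and H\"older's inequality gives $\int_SVm\lesssim|S|^{1/4}$. Outside $S$,
\[
V_im_i\le C\nu^{-1}\delta\,(v_1v_2^2+v_1^2v_2)\le C\delta\,(V_1v_1+V_2v_2).
\]
Choosing $\delta=\nu^{1/8}$ we obtain $\int Vm\lesssim\nu^{1/8}$. Finally,
\[
\int Vm\,\Phi\le\Big(\int Vv\Phi^2\Big)^{1/2}\Big(\int Vv^3\Big)^{1/2}\lesssim\nu^{1/16},
\]
and $m_1m_2/\nu\le\Lambda V_im_i$ for both $i$.
\end{proof}

We can now state the approximate Pohozaev identity. With $\gamma_i=g_i'(0)$,
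\begin{equation}\label{exact}
\sum_i\frac{m_i\nabla V_i}{\gamma_i}=\frac1\nu\nabla(m_1m_2)+\frac1\nu\sum_i\Big(\frac{g_i'(m_j)}{\gamma_i}-1\Big)m_i\nabla m_j .
\end{equation}
Since $|g_i'(m_j)-\gamma_i|\le C\min(m_j,1)\le Cv_j$, the last term is bounded by $C\nu^{-1}m_1m_2(\Phi_1+\Phi_2)$. By Lemma \ref{lem:rellich}, every tangent field satisfies
\begin{equation}\label{poho}
\Big|\sum_i\frac1{\gamma_i}\int\big[2DX:\nabla v_i\otimes\nabla v_i+v_i\nabla v_i\cdot\nabla\dv X\big]\Big|\le C_XE .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is in Lemma \ref{lem:basic}. If the upper bound fails, there is a sequence of solutions with
\[
\ell\to\infty,\qquad s/\ell\to0 ,
\]
and, say, $\ell=\ell_1$. In particular $\nu\to0$. By Lemma \ref{lem:comp} and the second inequality in \eqref{logs}, $c\ell\le C(s+\log^2\nu)$. Hence $L\le C\log^2\nu$, and Lemma \ref{lem:small} gives $E\to0$.

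Pass to a subsequence along which, as measures on $\Ob$,
\[
\ell^{-1}\sum_i\gamma_i^{-1}\nabla v_i\otimes\nabla v_i\,dx\rightharpoonup\MM,\qquad m_1\,dx\rightharpoonup\mu .
\]
Dividing \eqref{poho} by $\ell$ and using Lemma \ref{lem:atoms}, we see that $\tr\MM$ has no atoms. For smooth $\eta$, the equation of $v_1$ gives
\[
\ell\int\eta m_1=\int\big(\eta|\nabla v_1|^2+\eta V_1m_1+v_1\nabla v_1\cdot\nabla\eta\big),
\]
so that $\mu\le\gamma_1\tr\MM$. Thus $\mu$ is a probability measure without atoms. We can therefore choose three smooth functions $0\le\eta\le1$, with disjoint supports, such that $\int_{\Ob}\eta^2d\mu>0$.

For each of them and for large $\ell$, \eqref{ricc} yields
\[
c_\eta\ell\le\int\eta^2(\ell-V_1)m_1\le C\Big(\int\eta^2d_1\Big)^{1/2}.
\]
By \eqref{kato} and Lemma \ref{lem:d}, $q(\eta\Psi)\le-c_\eta\ell^2+C_\eta\ell^{3/2}$, while $\|\eta\Psi\|^2\le C\ell$. Lemma \ref{lem:count} now shows that $s/\ell$ stays away from zero, a contradiction.
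\end{proof}

\section{Further properties of stable equilibria}\label{sec:further}

It remains to identify the limits. We keep the notation of Section \ref{sec:two}.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Theorem \ref{thm:main}, $L$ is bounded. Lemmas \ref{lem:basic} and \ref{lem:small} give the bounds in $L^\infty$ and $W^{1,4}$, and $E\to0$. As $\int|\Delta v_i|\le2\ell_i$, the bound in $W^{2,1}$ follows from \eqref{hess} and Lemma \ref{lem:d}. Hence the gradients are precompact in $L^1$, and thus in $L^p$ for $p<4$. Any limit $\bar v$ has unit masses. From $E\to0$ we get $\bar v_1\bar v_2\equiv0$ and $\ell_i\to\int|\nabla\bar v_i|^2$. This number is positive because $\bar v_i$ cannot be constant.

Let $X$ be a tangent field with flow $\Theta_t$, and let $m_i^t=(v_i^t)^2$. Then
\[
m_i^t\circ\Theta_t=m_i/\det D\Theta_t,\qquad\partial_tm_i^t=-\dv(m_i^tX).
\]
After a change of variables, $e(t)=\mathcal D(v^t)$ is a quadratic form in $v\in H^1$ whose coefficients are smooth in $(t,x)$. So $e'(0)$ and $e''(0)$ converge to the corresponding derivatives for $\bar v$. Let $V_i^t=g_i(m_j^t)/\nu$ and
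\[
\mathcal R(t)=\sum_i\frac1{\gamma_i}\int V_i^t\,\partial_tm_i^t=\sum_i\frac1{\gamma_i}\int m_i^t\,X\cdot\nabla V_i^t .
\]
Since the masses do not depend on $t$,
\[
e'(t)+\mathcal R(t)=\sum_i\frac2{\gamma_i}\int\big[\nabla v_i^t\cdot\nabla\partial_tv_i^t+(V_i^t-\ell_i)\,v_i^t\,\partial_tv_i^t\big].
\]
By \eqref{sys} the right hand side vanishes at $t=0$. If $w_i=1/\gamma_i$, its derivative at $t=0$ is $2q(\dot v)$, where $\dot v=\partial_tv^t|_{t=0}$ belongs to $T$ and is bounded in $L^2$. Therefore
\[
e'(0)=-\mathcal R(0),\qquad\text{and, if }w_i=1/\gamma_i,\qquad e''(0)\ge-C_Xs-\mathcal R'(0).
\]

The algebraic identity \eqref{exact} holds for $m^t$ as well, so
\[
\mathcal R(t)=-\frac1\nu\int m_1^tm_2^t\dv X+\frac1\nu\sum_i\int\Big(\frac{g_i'(m_j^t)}{\gamma_i}-1\Big)m_i^t\,X\cdot\nabla m_j^t .
\]
We change variables by $\Theta_t$ and then differentiate in $t$. The densities are uniformly bounded, so $g_i'(m_j/\det D\Theta_t)-\gamma_i$ and its $t$-derivative are $O(m_j)$. It follows that
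\[
|\mathcal R(0)|+|\mathcal R'(0)|=O\Big(\frac1\nu\int m_1m_2(1+|\nabla v|)\Big)=O(E)\to0 .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:1d}
Let $N=1$ and $w_i=1/\gamma_i$. We check that $\sigma(v)=O(\nu)$ along the first branch of \cite{CV}. There $v_1$ and $v_2$ are monotone in opposite directions, with no interior critical points, they are uniformly Lipschitz, and $\ell\le C$ \cite[Section 7]{CV}.

The functions $\psi_i=|v_i'|$ solve $-\psi_i''+(V_i-\ell_i)\psi_i=b_{ij}\psi_j$. For compactly supported $\phi$, Picone's inequality gives $h_i(\phi_i)\ge\int b_{ij}\psi_j\psi_i^{-1}\phi_i^2$. Hence
\[
q(\phi)\ge-\int f\,|\phi_1\phi_2|,\qquad f=\big(\sqrt{w_1b_{12}}-\sqrt{w_2b_{21}}\big)^2\le C\nu^{-1}v_1v_2(v_1^4+v_2^4).
\]
Put $a=\max(v_1,v_2)$. The Lipschitz bound and the comparison principle give $\min(v_1,v_2)\le Ca\,e^{-ca^2/\sqrt\nu}$. So $f\le C\sqrt\nu$, and $b_{ij}$ is bounded in a fixed neighborhood of the endpoints, where $a\ge1/2$. A fixed partition of unity then yields $q(\phi)\ge-C\|\phi\|^2$ for all $\phi$.
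\end{remark}

\end{document}
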